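\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{rot}{}[lemma]
\newenvironment{rotproof}{\noindent}{\hfill$\lozenge$\smallskip}
\newenvironment{proofof}{\noindent}{\hfill$\Box$\medskip}
\newcommand{\defin}{\textbf}
\newcommand{\F}{\mathbb F_2}

\title{Cylinders, surfaces and cycles that must intersect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dirac and Lov\'asz described the graphs in which every two cycles intersect, and Costalonga, Reid and Wu solved the version in which one of the cycles contains a specified edge. We show that two much more general problems of this kind have topological answers. First, we determine, for all biased graphs, when every cycle containing a specified edge meets every unbalanced cycle. The basic obstruction is a drawing on a cylinder. Second, we prove for every orientable surface an analogue of the Lov\'asz--Schrijver theorem on graphs without two disjoint odd cycles. If cycles are labelled by a binary symplectic space, disjoint cycles have orthogonal labels, and the labelling survives the deletion of any small set of vertices, then the graph is essentially embedded in a surface and the labels are homology classes. As an application, the strong Hanani--Tutte theorem holds on every orientable surface for drawings of $4$-connected graphs of large width.
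\end{abstract}
\maketitle

\section{Introduction}

Theorems about disjoint cycles come in two kinds. Some, such as those in \cite{CH,EP}, guarantee that the cycles exist. Others explain their absence by exhibiting the structure of the graph. Our results are of the second kind.

Graphs are finite and may have loops and parallel edges, but $k$-connected graphs are simple. Disjoint means vertex-disjoint. The subject begins with a theorem of Dirac \cite{Dirac} and Lov\'asz \cite{Lovasz}.

\begin{theorem}\label{DL}
The $3$-connected graphs in which every two cycles intersect are the wheels, $K_5$, $K_5$ minus an edge, and the graphs obtained from $K_{3,n}$, $n\ge3$, by adding any set of edges inside a class of size three.
\end{theorem}

This theorem has been extended in two directions. One is to specify edges. Costalonga, Reid and Wu \cite{CRW} characterized the $3$-connected graphs in which every cycle containing a given edge meets every other cycle. If an edge is specified for each of the two cycles, the answer is the Two Paths Theorem \cite{Jung,Seymour,Shiloach,Thomassen}, where the obstruction is a drawing in a disc.

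The other direction is to restrict the cycles that count. A \defin{theta} is the union of three internally disjoint paths with the same two ends. A \defin{biased graph} \cite{Zaslavsky} is a graph whose cycles are declared \defin{balanced} or \defin{unbalanced} so that no theta contains exactly two balanced cycles. A subgraph is balanced if all its cycles are. For instance, the unbalanced cycles may be all cycles, the odd cycles, the cycles meeting a given set of vertices or edges, or the non-identity cycles of a graph whose oriented edges are labelled by a group. By a theorem of Lov\'asz and Schrijver (see Slilaty \cite{Slilaty} and also \cite{KO}), a $4$-connected graph in which no three vertices meet all odd cycles has no two disjoint odd cycles if and only if it embeds in the projective plane with all faces even. Chen and Pivotto \cite{CP} described all biased graphs without two disjoint unbalanced cycles.

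It is natural to ask whether one theorem lies behind the results on specified edges, and whether other surfaces can be recognized as the projective plane is. We answer both questions. For $4$-connected graphs, our first main result reads as follows.

\begin{theorem}\label{main-edge}
Let $G$ be a $4$-connected biased graph with an edge $e=st$. Every cycle containing $e$ meets every unbalanced cycle if and only if
\begin{enumerate}
\item[(a)] $G-\{s,t\}$ is balanced, or
\item[(b)] $G\backslash e$ has a plane drawing in which a cycle of $G-\{s,t\}$ is unbalanced exactly when it separates $s$ from $t$.
\end{enumerate}
\end{theorem}

In (b), the graph $G-\{s,t\}$ lies on a cylinder with the neighbors of $s$ at one end and those of $t$ at the other. The complete result, which assumes no connectivity and yields a polynomial-time algorithm, needs more terminology and appears as Theorem \ref{main-all}. Taking all cycles to be unbalanced gives the problem of \cite{CRW}. Taking the cycles through a second edge gives the problem of the Two Paths Theorem, which we use in the proof. Part (a) below is the $4$-connected case of \cite{CRW}, and part (b) is a rooted counterpart of the Lov\'asz--Schrijver theorem.

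\begin{corollary}
Let $e=st$ be an edge of a $4$-connected graph $G$, and let $K=G-\{s,t\}$.
\begin{enumerate}
\item[(a)] Some cycle containing $e$ is disjoint from another cycle, unless $K$ is a cycle and both $s$ and $t$ are adjacent to all its vertices.
\item[(b)] Some cycle containing $e$ is disjoint from an odd cycle, unless $K$ is bipartite or $G\backslash e$ has a plane drawing in which $K$ has exactly two odd faces, one containing $s$ and the other $t$.
\end{enumerate}
\end{corollary}
\begin{proof}
The graph $K$ is $2$-connected. In a plane theta, some cycle does not separate $s$ from $t$. So in the exceptional case of (a), Theorem \ref{main-edge} shows that $K$ contains no theta and is a cycle. The adjacencies follow because all degrees are at least four. For (b), note that a face boundary of $K$ separates $s$ from $t$ exactly when the face contains just one of them.
\end{proof}

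We turn to surfaces. Let $V$ be a vector space of dimension $2g\ge2$ over $\F$ with a nondegenerate alternating form $\langle\cdot,\cdot\rangle$. A \defin{labelling} of $G$ is a linear map from its binary cycle space to $V$; equivalently, we label the edges by vectors and add the labels along each cycle. The image of a cycle is its \defin{value}. A labelling is \defin{orthogonal} if disjoint cycles have orthogonal values. It has \defin{width} at least $w$ if, for every set $X$ of fewer than $w$ vertices, the values of the cycles in some component of $G-X$ span $V$.

If $G$ is embedded in the orientable surface $\Sigma_g$ of genus $g$, then homology classes in $H_1(\Sigma_g;\F)$ give a labelling that is orthogonal for the intersection form, and its width is large if $G$ is, say, a fine triangulation. Our second main result says that there are no other examples of large width.

\begin{theorem}\label{main-surface}
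For every $g\ge1$ there is an integer $w$ with the following property. A labelling of a $4$-connected graph $G$ of width at least $w$ is orthogonal if and only if $G$ has an embedding in $\Sigma_g$ in which, under some isometry between $V$ and $H_1(\Sigma_g;\F)$, the value of every cycle is its homology class.
\end{theorem}

Theorem \ref{surface-all} removes the connectivity assumption. The Lov\'asz--Schrijver theorem is the corresponding statement for the nondegenerate form on $\F$. Some assumption on the width is necessary: every labelling whose nonzero edges share a vertex is orthogonal. We do not obtain an explicit $w$, and we do not treat non-orientable surfaces.

The strong Hanani--Tutte theorem states that a graph is planar if it has a plane drawing in which non-adjacent edges cross an even number of times. Its analogue holds on the torus \cite{FPS}, but Fulek and Kyn\v cl \cite{FK} showed that it fails on $\Sigma_4$. Every such failure on a $4$-connected graph has bounded width.

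\begin{corollary}
Let $g$ and $w$ be as in Theorem \ref{main-surface}. Suppose that a $4$-connected graph $G$ is drawn on $\Sigma_g$ so that non-adjacent edges cross an even number of times, and that the labelling by homology classes has width at least $w$. Then $G$ embeds in $\Sigma_g$.
\end{corollary}
\begin{proof}
Disjoint cycles cross an even number of times, so the labelling is orthogonal.
\end{proof}

A different generalization of the Two Paths Theorem to group-labelled graphs, concerning the possible labels of a single path, is due to Kawase, Kobayashi and Yamaguchi \cite{KKY}. Huynh, Joos and Wollan \cite{HJW} give approximate structure theorems for cycles in doubly labelled graphs. We borrow Tutte's method of absorbing bridges by rerouting \cite{Tutte}, the cleaning of walls used in \cite{Reed,HJW}, and the familiar induction by cutting a handle.

Section \ref{sec-lemmas} shows that three disjoint connected subgraphs meeting all unbalanced cycles arrange a graph in a ring. Section \ref{sec-cyl} uses this to prove Theorem \ref{main-edge}, and Section \ref{sec-cuts} extends it to all biased graphs. In Section \ref{sec-mer} we apply the result to find a long annulus in an orthogonally labelled graph. In Section \ref{sec-surf} we cut this annulus and prove Theorem \ref{main-surface}.

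\section{Lemmas}\label{sec-lemmas}

Let $H$ be a subgraph of $G$. An \defin{$H$-path} is a path with at least one edge that has its ends, but no other vertex and no edge, in $H$. A \defin{bridge} of $H$ is either an edge outside $H$ with its ends in $H$, or a component of $G-V(H)$ together with the edges joining it to $H$. Its vertices in $H$ are its \defin{attachments}, and the others form its \defin{interior}. We write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. A vertex set is connected if it induces a connected subgraph.

The first lemma is standard.

\begin{lemma}\label{reroute}
The following hold in every biased graph.
\begin{enumerate}
\item[(a)] If $H$ is a balanced subgraph and $R$ is an $H$-path, then all cycles of $H\cup R$ containing $R$ have the same bias.
\item[(b)] Let $H_1,\dots,H_n$ be disjoint connected subgraphs, and let $Z$ be an unbalanced cycle with as few edges outside their union as possible. Then each $Z\cap H_i$ is empty or connected.
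\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Q$ and $Q'$ be distinct paths of $H$ joining the ends of $R$. Follow $Q'$ until it first leaves $Q$, continue until it returns, and substitute this detour for the corresponding part of $Q$. The old and new cycles through $R$ lie in a theta whose third cycle is in $H$, so they have the same bias. The new path shares a longer initial segment with $Q'$, and we repeat.

(b) Otherwise $H_i$ contains a $Z$-path joining two components of $Z\cap H_i$. In the resulting theta, both cycles other than $Z$ have fewer edges outside the union, and one of them is unbalanced.
\end{proof}

Let $P_1,\dots,P_n$, with $n\ge3$ and indices modulo $n$, be disjoint connected subgraphs with union $P$. A \defin{link} is a $P$-path with ends in different $P_i$. A cycle is \defin{round} if it meets each $P_i$ in a path, possibly a single vertex, and otherwise consists of one link from $P_i$ to $P_{i+1}$ for each $i$.

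\begin{lemma}\label{ring}
Suppose that a biased graph is not balanced and that each $P_i$ meets every unbalanced cycle. Then the $P_i$ can be numbered so that
\begin{enumerate}
\item[(a)] the attachments of each bridge of $P$ lie in $P_i\cup P_{i+1}$ for some $i$, and
\item[(b)] there is a round cycle, and every round cycle is unbalanced.
\end{enumerate}
\end{lemma}
\begin{proof}
Every subgraph that misses some $P_i$ is balanced. By Lemma \ref{reroute}(b), we can number the $P_i$ so that some unbalanced cycle is round. Let $Z$ be any such cycle, and let $R_i$ be its link from $P_i$ to $P_{i+1}$.

\begin{rot}\label{ring-1}
Let $R$ be a link from $P_i$ to $P_{i+1}$ with no inner vertex on $R_j$ for $j\ne i$. Replacing $R_i$ by $R$, and adjusting $Z$ in any way inside $P_i$ and $P_{i+1}$, gives an unbalanced round cycle.
\end{rot}
\begin{rotproof}
Apply Lemma \ref{reroute}(a) to $P_i\cup P_{i+1}\cup R_i\cup R$, which misses $P_{i+2}$.
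\end{rotproof}

\begin{rot}\label{ring-2}
The bridge containing $R_i$ has attachments only in $P_i\cup P_{i+1}$.
\end{rot}
\begin{rotproof}
Suppose that it has an attachment in a third subgraph $P_k$. Take a shortest path through its interior from an inner vertex of $R_i$ to $P_k$ or to an inner vertex of another link of $Z$. In the first case, continue inside $P_k$ until $Z$ is reached. We obtain a $Z$-path. One of the two new cycles misses $P_i$ and the other misses $P_{i+1}$. Both are balanced, so $Z$ is balanced, a contradiction.
\end{rotproof}

Now let $B$ be a bridge that contains no link of $Z$ but contains a link $R$ from $P_i$ to $P_j$. Extend $R$ inside $P_i$ and $P_j$ to a $Z$-path. If $i$ and $j$ were not consecutive, both new cycles would miss some $P_k$, which is impossible. So they are consecutive. By \ref{ring-1}, $R$ belongs to an unbalanced round cycle, and \ref{ring-2} applies to $B$. This proves (a).

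By (a), links between different pairs lie in different bridges. Hence any round cycle can be obtained from $Z$ by applying \ref{ring-1} once for each $i$. This proves (b).
\end{proof}

A \defin{triple} $(K,S,T)$ consists of a biased graph $K$ and two vertex sets, not necessarily disjoint. We form $K^+$ by adding a vertex $s$ joined to $S$ and a vertex $t$ joined to $T$. Only the cycles of $K$ carry a bias. An $(S,T)$-path of $K$ may be a single vertex.

A \defin{reduction} of a biased graph is one of the following operations.
\begin{enumerate}
\item[(R1)] Delete a balanced loop, or one edge of a balanced cycle of length two.
\item[(R2)] Let $U$ be a connected set with $|N(U)|\le3$ such that the edges meeting $U$ form a balanced subgraph $H$. Delete $U$ and add a new edge between every two vertices of $N(U)$.
\end{enumerate}
After (R2), a triangle of new edges is balanced. In any other cycle that uses new edges, these form a path. We give the cycle the bias obtained by replacing this path with one that has the same ends and its interior in $U$. This is well defined by Lemma \ref{reroute}(a).

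The result is a biased graph. Indeed, a theta with at most two new edges lifts to a theta of the original graph, using a path or a subdivided claw in $H$. A theta with three new edges consists of the balanced triangle and two cycles of equal bias.

For a triple we perform (R2) in $K^+$. We require $U\subseteq V(K)$ and $\{s,t\}\not\subseteq N(U)$, and $H$ consists only of edges of $K$. A new edge at $s$ or $t$ simply puts its other end into $S$ or $T$.

\begin{lemma}\label{reduce}
Consider unbalanced cycles and, in a triple, $(s,t)$-paths. After a reduction, each such object can be replaced by one of the same kind on a subset of its vertices. Conversely, two disjoint objects of the new graph can be replaced by two disjoint objects of the same kinds in the original graph.
\end{lemma}
\begin{proof}
For (R1), exchange the parallel edges. Consider (R2). An unbalanced cycle is not contained in $H$. Since $|N(U)|\le3$, its edges in $H$, if any, form a single path. Replace this path by a new edge; the bias is unchanged by Lemma \ref{reroute}(a). If an $(s,t)$-path meets $U$, join its first and last vertices in $N(U)$ by a new edge.

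For the converse, shortcut each object so that it uses at most one new edge. No two new edges are disjoint, so at most one of the objects uses one. Replace that edge by a path through $U$.
\end{proof}

We use the Two Paths Theorem in the form given in \cite[(2.4)]{RST}.

\begin{theorem}\label{twopaths}
Let $s,x,t,y$ be distinct vertices of a graph $F$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $F$ has an $(s,t)$-path and an $(x,y)$-path that are disjoint.
\item[(b)] Some set $W\subseteq V(F)-\{s,x,t,y\}$ has $|W|\ge2$ and $|N(W)|\le3$.
\item[(c)] $F$ can be drawn in a disc, without crossings, with $s,x,t,y$ on the boundary in this order.
\end{enumerate}
\end{theorem}

\section{Cylinders}\label{sec-cyl}

A triple $(K,S,T)$ is \defin{blocking} if every unbalanced cycle meets every $(S,T)$-path. A \defin{cut} is a vertex set meeting all $(S,T)$-paths, and $\kappa$ denotes the least size of a cut. By Menger's Theorem, there are $\kappa$ disjoint $(S,T)$-paths. By Lemma \ref{reduce}, a reduction does not affect whether a triple is blocking, keeps an unbalanced graph unbalanced, and does not decrease $\kappa$.

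A \defin{cylinder drawing} of a triple is a plane drawing of $K^+$ in which the unbalanced cycles are exactly the cycles of $K$ that separate $s$ from $t$. A triple is \defin{cylindrical} if some sequence of reductions turns it into one with a cylinder drawing. It is \defin{reduced} if $K$ is simple and every connected set $U\subseteq V(K)$ with at most three neighbors in $K^+$ has both $s$ and $t$ as neighbors.

\begin{lemma}\label{planar}
Let $(K,S,T)$ be a reduced blocking triple with $\kappa\ge3$, where $K$ is not balanced. Then $K^+$ is $3$-connected and the triple has a cylinder drawing.
\end{lemma}
\begin{proof}
Write $G=K^+$. Two vertices cannot separate $s$ from $t$. Since the triple is reduced, the only possible separator of size at most two is $\{s,t\}$, and every component of $K$ contains an $(S,T)$-path. An unbalanced cycle meets all these paths, so $K$ is connected. Thus $G$ is $3$-connected.

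Given internally disjoint $(s,t)$-paths $P_1,P_2,P_3$, we may apply Lemma \ref{ring} to their interiors in $K$. So there is an unbalanced round cycle, and no bridge of $P_1\cup P_2\cup P_3$ is attached to all three interiors.

\begin{rot}\label{planar-1}
The paths can be chosen so that every bridge is attached to inner vertices of exactly two of them.
\end{rot}
\begin{rotproof}
Call a bridge local if all its attachments lie on one path. Choose the paths so that as many vertices as possible lie in the interiors of non-local bridges. The anchors of $P_i$ are $s$, $t$ and the attachments of non-local bridges. They divide $P_i$ into segments.

Let $Q$ be a path through a local bridge between attachments $p,q$ on $P_i$. Then $\{p,q\}\ne\{s,t\}$, since $Q$ would miss a round cycle. Suppose that an anchor lies strictly between $p$ and $q$, and replace the part of $P_i$ between them by $Q$. The inner vertices of that part join a non-local bridge, and no vertex leaves the interior of one. This contradicts the choice of the paths.

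Hence the attachments of each local bridge lie in one segment. The ends of a segment separate its inner vertices, and the interiors of the local bridges lying on it, from the rest of $G$. So there are no such vertices. As $G$ is simple, there is no local bridge.
\end{rotproof}

Let $G_{ij}$ be the union of $P_i$, $P_j$ and the bridges attached to both their interiors.

\begin{rot}\label{planar-2}
$G_{ij}$ can be drawn in a disc bounded by $P_i\cup P_j$.
\end{rot}
\begin{rotproof}
Consider $G_{12}$. Let $X$ and $Y$ be the sets of inner vertices of $P_1$ and $P_2$, respectively, at which bridges leading to the interior of $P_3$ are attached. Both sets are nonempty. Add to $G_{12}$ a vertex $x$ joined to $X$ and a vertex $y$ joined to $Y$. Then contract each maximal subpath of the interior of $P_1$ or $P_2$ that contains no attachment of a bridge of $G_{12}$. Call the resulting vertices plain, and the resulting graph $F$. By \ref{planar-1}, the contracted paths lie in $X\cup Y$, so each plain vertex has exactly three neighbors, one of which is $x$ or $y$. We apply Theorem \ref{twopaths} to $F$.

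Outcome (a) gives an $(s,t)$-path of $G_{12}$ disjoint from an $(X,Y)$-path of $G_{12}$. Close the latter into a cycle using two links and a subpath of $P_3$. Since $G_{12}-\{s,t\}$ is balanced, Lemma \ref{reroute}(a) shows that this cycle has the same bias as a round cycle. So it is unbalanced, a contradiction.

Suppose that (b) holds, and let $U$ be a component of $F[W]$ that is not a single plain vertex. If $U$ meets $P_1$, then $N(U)$ contains two vertices of $P_1$, and $U$ contains an attachment of a bridge. If $N(U)\subseteq V(P_1)\cup\{x\}$, this bridge leads from $U$ to the interior of $P_2$. That interior then lies in $U$, giving the contradiction $y\in N(U)$. So the third vertex of $N(U)$ is outside $V(P_1)\cup\{x\}$. Hence $U$ avoids $X$ and meets $P_1$ in a path. The same applies to $P_2$ and $Y$.

It follows that $U$ is a set of vertices of $K$ with at most three neighbors in $G$. As the triple is reduced, $s$ and $t$ are among them, and $U$ contains an $(S,T)$-path. A round cycle meets $P_3$ and cannot pass through $U$, which has at most one neighbor in $K$. This is again a contradiction. So every component of $F[W]$ is a plain vertex with neighborhood $N(W)$. Distinct plain vertices have distinct neighborhoods, so $|W|\le1$.

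Therefore (c) holds. The paths $P_1$ and $P_2$ divide the disc into three regions, and every bridge of $G_{12}$ lies in the region between them. Delete $x$ and $y$ and restore the contracted paths.
\end{rotproof}

Gluing the three discs along the paths gives a drawing of $G$ in the sphere. A face incident with neither $s$ nor $t$ is bounded by a cycle that misses some $P_i$ and is therefore balanced.

Let $Z$ be a cycle of $K$ that does not separate $s$ from $t$, and consider its side containing neither of them. If this side is not a face, it contains a $Z$-path that divides it into two smaller discs. Induction on the number of faces and the theta property show that $Z$ is balanced.

Finally, suppose that some cycle $Z$ separating $s$ from $t$ is balanced. Choose it with as few edges outside $P_1\cup P_2\cup P_3$ as possible. It meets each $P_i$. If some $Z\cap P_i$ is disconnected, take a $Z$-path in $P_i$ joining two of its components. Exactly one of the two new cycles separates $s$ from $t$. The other is balanced, so both are balanced, contrary to the choice of $Z$. Thus $Z$ is round, and it is unbalanced by Lemma \ref{ring}.
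\end{proof}

\begin{theorem}\label{three}
A triple $(K,S,T)$ with $\kappa\ge3$ is blocking if and only if $K$ is balanced or the triple is cylindrical.
\end{theorem}
\begin{proof}
Sufficiency follows from the Jordan Curve Theorem and Lemma \ref{reduce}. Suppose that the triple is blocking and $K$ is not balanced, and fix three disjoint $(S,T)$-paths. By Lemma \ref{planar}, it suffices to show that a reduction is available whenever the triple is not reduced.

A cycle of length at most two misses one of the paths, so (R1) applies to it. Let $U\subseteq V(K)$ be connected, with $|N(U)|\le3$ and $\{s,t\}\not\subseteq N(U)$ in $K^+$. If the edges of $K$ meeting $U$ form an unbalanced subgraph, then each of the three paths contains a vertex of $N(U)-\{s,t\}$. Thus $N(U)$ consists of one vertex from each path, and none of the paths enters $U$. Now $U$ lies in a bridge attached to all three paths, contrary to Lemma \ref{ring}. So (R2) applies.
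\end{proof}

\begin{proofof}\emph{Proof of Theorem \ref{main-edge}.}
Let $K=G-\{s,t\}$, and let $S$ and $T$ be the sets of neighbors of $s$ and $t$ in $K$. The condition on cycles says that $(K,S,T)$ is blocking. Since $G$ is $4$-connected, this triple is reduced and has $\kappa\ge3$. Necessity follows from Lemma \ref{planar}, and sufficiency is clear.
\end{proofof}

\section{Cuts with one or two vertices}\label{sec-cuts}

A triple with $\kappa=0$ is blocking. Two operations reduce all other cases to Theorem \ref{three}.

Let $X$ be a cut with $|X|=\kappa\in\{1,2\}$, regarded as a subgraph without edges. Let $K_1$, $K_2$ and $K_0$ consist of $X$ together with, respectively, the bridges of $X$ meeting $S-X$, those meeting $T-X$, and the remaining ones.

\begin{lemma}\label{split}
$(K,S,T)$ is blocking if and only if $(K_1,S,X)$ and $(K_2,X,T)$ are blocking and $K_0-x$ is balanced for every $x\in X$.
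\end{lemma}
\begin{proof}
A cycle containing $X$ meets all $(S,T)$-paths, and every other cycle lies in $K_0$, $K_1$ or $K_2$. Every $(S,T)$-path contains an $(S,X)$-path of $K_1$ and an $(X,T)$-path of $K_2$. This proves sufficiency.

For necessity, fix $\kappa$ disjoint $(S,T)$-paths. Each $x\in X$ lies on one of them, which meets $K_0$ only in $x$. Their second parts extend every minimal $(S,X)$-path of $K_1$ to an $(S,T)$-path without using further vertices of $K_1$. The same holds symmetrically for $K_2$.
\end{proof}

\begin{lemma}\label{trim}
$(K,S,T)$ is blocking if and only if $K-a$ is balanced for every $a\in S\cap T$, and the triple $(K-a,(S\cup N(a))-a,T)$ is blocking for every $a\in S-T$.
\end{lemma}
\begin{proof}
A cycle containing $S$ meets all $(S,T)$-paths. Consider a cycle avoiding some $a\in S$. If $a\in T$, it misses the path consisting of $a$. Otherwise it meets all $(S,T)$-paths exactly when it meets all paths of $K-a$ from $(S\cup N(a))-a$ to $T$.
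\end{proof}

To \defin{split} a triple at $X$, or to \defin{trim} it at $S$, is to replace it by the triples in Lemma \ref{split} or Lemma \ref{trim}, respectively. The subgraphs that the lemma requires to be balanced are \defin{set aside}. Trimming at $T$ is symmetric. To \defin{decompose} a triple with $\kappa\ge1$, perform the following steps for $k=1$ and then for $k=2$.
\begin{enumerate}
\item[(D1)] As long as some current triple has a cut of size $k$ other than its two terminal sets, split it at that cut.
\item[(D2)] Trim every current triple whose first terminal set has size $k$ at that set. Then do the same for the second terminal sets.
\end{enumerate}

\begin{theorem}\label{main-all}
A triple with $\kappa\ge1$ is blocking if and only if, when it is decomposed, every subgraph set aside is balanced and every final triple is balanced or cylindrical. This can be decided in polynomial time, given an oracle for the bias of a cycle.
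\end{theorem}
\begin{proof}
Suppose that all triples have $\kappa\ge k$ at the start of round $k$. Splitting preserves this. Each split gives two smaller triples that both have more than $k$ vertices and share only $k$. So (D1) makes a linear number of splits. Afterwards, only the terminal sets can be cuts of size $k$.

A cut of a triple obtained by trimming at $S$ is a cut of the original triple, and it differs from $S$ because it avoids the deleted vertex. Thus after (D2) all triples have $\kappa>k$. The characterization now follows from Lemmas \ref{split} and \ref{trim} and Theorem \ref{three}.

Step (D2) multiplies the number of triples by at most four. By Lemma \ref{reroute}(a), balance can be tested by adding edges one at a time and querying one new cycle at each step where there is one. For an unbalanced final triple, carry out the reductions in the proof of Theorem \ref{three}. If a required reduction is unavailable, the triple is not blocking. By Lemma \ref{planar} and its proof, the reduced triple is blocking exactly when $K^+$ is $3$-connected and planar and all faces avoiding $s$ and $t$ are balanced.
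\end{proof}

\section{Meridians}\label{sec-mer}

From now on, graphs are labelled by a space $V$ of dimension $2g$ as in the introduction. A cycle is \defin{null} if its value is zero. For $v\in V$, it is \defin{$v$-odd} if its value $z$ satisfies $\langle v,z\rangle=1$. The $v$-odd cycles are the unbalanced cycles of a bias, and so are the non-null cycles.

Reductions always refer to the latter bias. A reduced graph inherits a labelling, obtained by replacing new edges with paths through the deleted set. The replacements in Lemma \ref{reduce} preserve values. Hence reductions do not affect orthogonality and do not decrease the width.

Let the labelling be orthogonal and of width at least $w$. For $|X|<w$, the component of $G-X$ whose cycles span $V$ is its \defin{main} component. Every cycle disjoint from it is null, because its value is orthogonal to $V$.

\begin{lemma}\label{four}
A graph with an orthogonal labelling of width at least four can be reduced to a $4$-connected graph. Each use of {\rm(R2)} in this process deletes a component of $G-X$ other than the main one, where $G$ is the current graph and $|X|\le3$.
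\end{lemma}
\begin{proof}
Cycles of length at most two are null, by the remark above. If $U$ is a component as in the statement, the edges meeting $U$ avoid the main component, so (R2) applies. When no such step remains, the graph is simple, has no separator of size at most three, and contains a cycle after the deletion of any three vertices.
\end{proof}

We need a theorem of Reed \cite{Reed}. \emph{For all $k$ and $r$ there is a $b$ such that every graph has $k$ disjoint odd cycles, or at most $b$ vertices meeting all odd cycles, or an Escher wall of height $r$.} An Escher wall of height $r$ consists of a bipartite wall $W$, with $r$ rows of $r$ bricks, and disjoint $W$-paths $P_1,\dots,P_r$. Here $P_i$ joins the $i$th brick of the top row to the $(r+1-i)$th brick of the bottom row, and $W\cup P_i$ is not bipartite.

\begin{lemma}\label{packing}
For all $g$ and $n$ there is a $w$ such that every graph with an orthogonal labelling of width at least $w$ has $n$ disjoint cycles with the same nonzero value.
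\end{lemma}
\begin{proof}
It suffices to find $k=4^gn$ disjoint non-null cycles. Suppose that there are none, and fix $v\ne0$. The $v$-odd cycles are those with an odd number of edges in some fixed edge set. After subdividing the other edges, we may apply Reed's theorem to them with $r=200k$. If $w>b$, we obtain an Escher wall.

The wall contains $k$ disjoint bands, each made of $50$ consecutive rows and avoiding the top and bottom rows. One of them, $B$, has only null cycles. For each multiple $i$ of $10$ with $i\le r/3$, prolong both ends of $P_i$ along vertical paths of the wall until they reach $B$. We get disjoint $B$-paths $Q_i$, from column $i$ on the top of $B$ to column $r+1-i$ on its bottom.

All cycles of $B\cup Q_i$ through $Q_i$ have the same value, which is nonzero since they are $v$-odd. Five of the paths give the same value $x$. Let $H$ be the union of $B$ and these five paths. Every cycle of $H$ has value $0$ or $x$.

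\begin{rot}\label{packing-1}
For any $p,q\in V(H)$, possibly equal, $H$ has a $(p,q)$-path disjoint from a cycle of $H$ of value $x$.
\end{rot}
\begin{rotproof}
Close the $j$th of the five paths into a cycle $Z_j$ as follows: descend in $B$ from its top end to the $(10j-5)$th horizontal path, follow that path, and descend to its bottom end. The zone of $Z_j$ consists of $Z_j$ and the bricks of $B$ meeting it. The vertical portions of the five cycles are far apart, and so are the horizontal portions. Thus each vertex lies in at most two zones, and some zone, say that of $Z_j$, contains neither $p$ nor $q$.

The bricks missing $Z_j$ form two connected parts, one on each side of it. Each of the other four paths joins these parts, since its ends are in reversed order. So $p$ and $q$ lie in one component of $H-V(Z_j)$.
\end{rotproof}

Since $\langle x,x\rangle=0$, no cycle of $H$ is $x$-odd. Some cycle of the whole graph is $x$-odd, because the values span $V$. By Lemma \ref{reroute}(b), there is one whose intersection with $H$ is empty or a path. Using \ref{packing-1} and Lemma \ref{reroute}(a), reroute it inside $H$ to avoid a cycle of value $x$. This contradicts orthogonality.
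\end{proof}

Let $G$ be $4$-connected, with an orthogonal labelling of width at least $w\ge4$. Suppose that it has $n\ge3$ disjoint cycles of value $a\ne0$. Call a bridge of their union \defin{local} if it is attached to only one of them. Choose the cycles so that as many vertices as possible lie in the interiors of non-local bridges, and call them \defin{meridians}.

Each meridian meets all $a$-odd cycles. So we may number the meridians $A_1,\dots,A_n$, modulo $n$, as in Lemma \ref{ring}. The \defin{strip} $K_i$ consists of $A_i$, $A_{i+1}$ and all bridges whose attachments lie in $A_i\cup A_{i+1}$. It is \defin{flat} if all its cycles have value $0$ or $a$.

Let $D_i$ be the set of edges at $A_i$ in non-local bridges of $K_{i-1}$, and let $S_i$ be the set of their ends in $A_i$. Let $T_i$ be the set of attachments on $A_i$ of non-local bridges of $K_i$.

\begin{lemma}\label{strips}
The following assertions hold.
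\begin{enumerate}
\item[(a)] For each $i$, a cycle is $a$-odd exactly when it has an odd number of edges in $D_i$.
\item[(b)] A union $K_i\cup\dots\cup K_{j-1}$ of at most $n-1$ consecutive strips contains $w$ disjoint $(S_i,T_j)$-paths.
\item[(c)] At most $10g$ strips are not flat. If $g=1$, all strips are flat.
\item[(d)] A flat strip $K_i$ has no local bridge. It embeds in an annulus bounded by $A_i$ and $A_{i+1}$, with all faces being discs bounded by null cycles.
\end{enumerate}
\end{lemma}
\begin{proof}
The strips are connected, consecutive strips meet in a connected subgraph, and other pairs are disjoint. Therefore the cycle space is spanned by the cycles of the strips together with one round cycle. The two linear conditions in (a) both fail on cycles of strips, and both hold on a round cycle. This proves (a).

Suppose that a set $X$ meets all the paths in (b). A cycle avoiding $X$ that enters the union through $D_i$ must also leave through $D_i$. By (a), it is not $a$-odd. Hence $|X|\ge w$, and Menger's Theorem gives (b).

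For (c), let $V_i$ be the span of the values in $K_i$. Each strip misses a meridian, so $V_i\subseteq a^\perp$. This settles the case $g=1$. The sum of the $V_i$ has codimension at most one in $V$, so it equals $a^\perp$.

If $K_i$ is not flat, choose $c_i\in V_i-\{0,a\}$. This vector is not orthogonal to $a^\perp$. Since disjoint strips have orthogonal values, there is a $c_i'\in V_{i-1}+V_i+V_{i+1}$ with $\langle c_i,c_i'\rangle=1$. Moreover, $\langle c_i,c_j'\rangle=0$ whenever $i$ and $j$ have cyclic distance at least three. So vectors $c_i$ whose indices are pairwise at such distances are linearly independent. There are at most $2g$ of them, which proves (c).

Now let $K_i$ be flat.

\begin{rot}
$K_i$ has no local bridge.
\end{rot}
\begin{rotproof}
By symmetry, consider $A_i$. Its anchors are the vertices of $S_i\cup T_i$. By (b), they divide it into at least four segments. Let $Q$ be a path through a local bridge joining two vertices of $A_i$. It forms a cycle of value $a$ with one of the two arcs between its ends. If the other arc had an anchor as an inner vertex, using this cycle in place of $A_i$ would contradict the choice of the meridians, exactly as in \ref{planar-1}.

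Thus any two attachments of a local bridge lie in a common segment. As there are at least four segments, all its attachments lie in one. The ends of that segment cannot separate $G$, and $G$ is simple, so there is no such bridge.
\end{rotproof}

Consider the triple $(K_i,S_i,T_{i+1})$, with the null cycles balanced. Every $(S_i,T_{i+1})$-path extends outside $K_i$ to an $a$-odd cycle. So the triple is blocking, and $\kappa\ge4$ by (b).

Every vertex of $A_i$ outside $T_i$ lies in $S_i$. Apply (R2) to each maximal subpath of $A_i-T_i$, and likewise to each maximal subpath of $A_{i+1}-S_{i+1}$. This suppresses the vertices of degree two in $K_i$ and enlarges the terminal sets. We keep the same names for the meridians.

\begin{rot}
The resulting triple is reduced.
\end{rot}
\begin{rotproof}
Its graph is simple, since the meridians have no chords and retain at least four vertices each. Let $U$ be a connected set with $|N(U)|\le3$ and $\{s,t\}\not\subseteq N(U)$. If neither $s$ nor $t$ is a neighbor, then $U$ has the same neighbors in $G$, contrary to $4$-connectivity.

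So assume that $s\in N(U)$ and $t\notin N(U)$, and let $Y=N(U)-s$. Then $U$ meets $A_i$. At most two of four disjoint paths between the terminal sets start in $U\cup Y$, so $A_i$ has a vertex outside $U\cup Y$. It follows that $Y$ consists of two vertices of $A_i$. But each vertex of $U\cap V(A_i)$ can reach $t$ through a bridge and $A_{i+1}$, avoiding $Y$ and $s$. This contradicts $t\notin N(U)$.
\end{rotproof}

By Lemma \ref{planar}, the triple has a cylinder drawing. Both meridians separate $s$ from $t$. Every bridge is attached to both of them, so it lies in the annulus between them. The faces in this annulus are bounded by cycles that do not separate $s$ from $t$, and these are null. Restoring the suppressed vertices proves (d).
\end{proof}

\section{Surfaces}\label{sec-surf}

Embeddings in closed surfaces are cellular, and homology is taken over $\F$. The \defin{face-width} of an embedding is the least number of points in which a non-contractible closed curve meets the graph. We use two published results.
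\begin{enumerate}
\item[(S1)] In a $3$-connected graph embedded with face-width at least three, every face is bounded by an induced cycle whose deletion leaves a connected graph \cite[Section 5.5]{MT}.
\item[(S2)] For every graph $H$ embedded in a closed surface $\Sigma$ other than the sphere, every graph embedded in $\Sigma$ with sufficiently large face-width has a minor whose induced embedding is homeomorphic to that of $H$ \cite{RS7}.
\end{enumerate}

Call an embedding of a labelled graph \defin{faithful} if the surface $\Sigma$ has Euler genus at most $2g$ and all faces are bounded by null cycles. If the values span $V$, the labelling then induces a surjection from $H_1(\Sigma)$ to $V$. So the Euler genus is exactly $2g$ and this map is an isomorphism.

The face-width of a faithful embedding is at least the width. Indeed, delete the vertices on a non-contractible simple closed curve that meets the graph only in vertices. Each remaining component lies in one component of the complement of the curve, whose homology does not span $H_1(\Sigma)$.

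\begin{lemma}\label{embed}
For every $g\ge1$ there is an integer $w(g)\ge4$ such that every $4$-connected graph with an orthogonal labelling of width at least $w(g)$ has a faithful embedding.
\end{lemma}
\begin{proof}
We use induction on $g$. For $g=1$, take three meridians by Lemma \ref{packing}. All strips are flat, and gluing the annuli of Lemma \ref{strips}(d) gives the embedding.

Let $g\ge2$, $w'=w(g-1)$ and $m=w'+7$. Choose $w(g)\ge w'$ so that Lemma \ref{packing} provides $n=20g(m+1)$ meridians, of value $a$ say. By Lemma \ref{strips}(c), we may number them so that $K_{-m},\dots,K_{m-1}$ are flat.

For $1\le i,j\le m$, let $I(i,j)=K_{-j}\cup\dots\cup K_{i-1}$, and let $O(i,j)$ be the union of the other strips. These two graphs meet in $A_i\cup A_{-j}$. The graph $I(i,j)$ is embedded in an annulus with null faces, and its cycles have value $0$ or $a$.

Form $G'$ from $O(1,1)$ by contracting $A_1$ to a vertex $s$ and $A_{-1}$ to a vertex $t$. The cycles of $O(1,1)$ miss $A_0$, so their values lie in $a^\perp$. Thus $G'$ inherits a labelling in $V'=a^\perp/\{0,a\}$, which has dimension $2g-2$ and a nondegenerate alternating form. Disjoint cycles of $G'$ lift to disjoint cycles of $G$, so this labelling is orthogonal.

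\begin{rot}
The labelling of $G'$ has width at least $w'$.
\end{rot}
\begin{rotproof}
Let $X\subseteq V(G')$ with $|X|<w'$, and put $X_0=X-\{s,t\}$. Choose $2\le i,j\le m$ so that $A_i$ and $A_{-j}$ avoid $X$. By Lemma \ref{strips}(b), they lie in one component $C$ of $O(i,j)-X_0$.

These meridians are not null in $G$, so they lie in the main component $M$ of $G-X_0$. Hence $M$ is the union of $C$ and $M\cap I(i,j)$. The cycle space of $M$ is spanned by cycles of $C$, cycles of $I(i,j)$, and at most one further cycle. So the values in $C$, together with $a$, span a subspace of codimension at most one, which must be $a^\perp$. As $C$ is a connected subgraph of $G'-X$, the claim follows.
\end{rotproof}

\begin{rot}\label{embed-2}
$G'$ can be reduced to a $4$-connected graph $G''$ that consists of $O(5,5)$ and two disjoint parts, one attached only to $A_5$ and the other only to $A_{-5}$.
\end{rot}
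\begin{rotproof}
Let $X\subseteq V(G')$ with $|X|\le3$, and let $z$ be a vertex of $O(5,5)-X$. Since $G$ is $4$-connected, it has a path from $z$ to $A_0$ avoiding $X$. Stop this path when it first reaches $A_2\cup A_{-2}$. By then it has met all of $A_5,A_4,A_3,A_2$ or all of $A_{-5},A_{-4},A_{-3},A_{-2}$, and one of these four meridians avoids $X$.

By Lemma \ref{strips}(b), some path of $O(2,2)-X$ meets all eight meridians. It follows that $O(5,5)-X$ lies in one component of $G'-X$. This is the main component, since the two parts inside $A_5$ and $A_{-5}$ have only null cycles in $V'$.

These properties persist under reductions in the two parts. So the process in Lemma \ref{four} deletes no vertex of $O(5,5)$. When using (R1), we keep the original edges.
\end{rotproof}

By induction, $G''$ has a faithful embedding in a surface $\Sigma'$ of Euler genus $2g-2$. Its face-width is at least four.

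Since $K_5$ and $K_6$ have no local bridges, $A_6$ has exactly two bridges in $G''$: an inner one containing $A_5$ and an outer one containing $A_7$. The cycle $A_6$ is null in $V'$, so it is null-homologous and separates $\Sigma'$. By (S1), it does not bound a face. Hence its two bridges lie on different sides. The same holds for $A_{-6}$.

Remove the two inner sides from $\Sigma'$. What remains is a connected surface bounded by $A_6$ and $A_{-6}$, in which $O(6,6)$ is embedded. Gluing in the annulus containing $I(6,6)$ embeds $G$ in a closed surface of Euler genus at most $2g$.

The faces in the annulus are null. Let $F$ bound any other face. It is null in $V'$, so its value in $V$ is $0$ or $a$. By (S1), $G''-V(F)$ contains a path from $A_5$ to $A_{-5}$. A minimal such path lies in $O(5,5)$, by \ref{embed-2}. Close it into a cycle through $I(5,5)$. This cycle misses $F$ and has an odd number of edges in $D_6$, so it is $a$-odd. By orthogonality, the value of $F$ is not $a$. Thus the embedding is faithful.
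\end{proof}

\begin{theorem}\label{surface-all}
For every $g\ge1$ there is an integer $w$ with the following property. A labelling of a graph $G$ of width at least $w$ is orthogonal if and only if $G$ can be reduced to a graph embedded in $\Sigma_g$ in which, under some isometry between $V$ and $H_1(\Sigma_g)$, the value of every cycle is its homology class.
\end{theorem}
\begin{proof}
Disjoint cycles in a surface have intersection number zero, so sufficiency follows from Lemma \ref{reduce}. For necessity, take $w\ge w(g)$. By Lemmas \ref{four} and \ref{embed}, we may assume that $G$ is $4$-connected and faithfully embedded, with face-width at least $w$, in one of the two surfaces $\Sigma$ of Euler genus $2g$. Identify $H_1(\Sigma)$ with $V$, and denote the intersection form by $x\cdot y$.

Any two distinct nonzero classes $x,y$ with $x\cdot y=0$ are represented by disjoint simple closed curves. To see this, represent $x$ by a simple closed curve $\gamma$, which is non-separating. Remove the intersections of a representative of $y$ with $\gamma$ in pairs, by surgery along $\gamma$. Then join the resulting curves by bands in the connected surface $\Sigma-\gamma$.

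There are finitely many such pairs of classes. So we can fix a graph $H$ embedded in $\Sigma$ that contains disjoint cycles representing each pair. This property is invariant under homeomorphisms of $\Sigma$. By (S2), $G$ has it too, provided $w$ is large in terms of $g$.

By orthogonality, $x\cdot y=0$ now implies $\langle x,y\rangle=0$; the cases $x=0$, $y=0$ and $x=y$ are trivial. For each $x\ne0$, the nonzero functionals $y\mapsto x\cdot y$ and $y\mapsto\langle x,y\rangle$ therefore have the same kernel. Over $\F$, they are equal. So the two forms coincide. In particular, the intersection form is alternating, and $\Sigma$ is the orientable surface $\Sigma_g$.
\end{proof}

If $G$ is $4$-connected, Lemma \ref{four} performs no reduction. Thus the same proof establishes Theorem \ref{main-surface}.

\end{document}
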